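\documentclass{amsart}
\usepackage{amssymb,amsthm}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}

\newcommand{\reals}{\mathbb R}
\newcommand{\A}{{\mathcal A}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\Po}{{\mathcal P}}
\newcommand{\set}[1]{\{#1\}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title[Order dimension of the poset of regions: a short proof]{A Short Proof of Reading's Bounds on the Order Dimension of the Poset of Regions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Reading proved that the weak orders of types A, B and D have order dimension equal to their rank, and bounded the dimension in every other finite type.
We give a short proof of all of these values and bounds that can be checked by hand.
His general bound for posets of regions follows from maximizing one linear function over a finite set.
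Explicit colorings of the positive roots replace the computer calculations in types E, F and H.
\end{abstract}

\maketitle

\section{Introduction}
\label{intro}

Let $W$ be a finite Coxeter group.
We write $\dim(W)$ for the order dimension of its weak order, that is, the least $d$ for which the weak order is isomorphic to a subset of $\reals^d$, ordered coordinate by coordinate.
This paper gives a short proof of the following theorem of Reading \cite[Theorem~1.1]{Reading}.

\begin{theorem}
\label{dimensions}
If $W$ has type $A_n$, $B_n$, $D_n$, $H_3$ or $I_2(m)$, then $\dim(W)$ is the rank of $W$.
In the remaining irreducible types,
\[\begin{array}{c}
6\le\dim(E_6)\le 9,\qquad 7\le\dim(E_7)\le 11,\qquad 8\le\dim(E_8)\le 19,\\[3pt]
4\le\dim(F_4)\le 5,\qquad 4\le\dim(H_4)\le 6.
\end{array}\]
\end{theorem}

Type A is originally due to Flath~\cite{Flath}, and type B first appeared in~\cite{Lattice}.
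Poliakova~\cite{Beyond} recently showed that the dimension exceeds the rank in types $H_4$ and $E_6$.

The weak order is the poset of regions $\Po(\A,B)$ of the arrangement $\A$ of reflecting hyperplanes of $W$.
The upper bounds come from a second theorem \cite[Theorem~1.2]{Reading}, which we also prove in full.
It concerns a digraph $\D(\A,B)$ on the set of hyperplanes, defined in Section~\ref{arr}.

\begin{theorem}
\label{acyclic}
Let $B$ be a region of a central hyperplane arrangement $\A$.
If $\A$ is a union of $k$ sets, none of which contains a directed cycle of $\D(\A,B)$, then $\Po(\A,B)$ has order dimension at most $k$.
\end{theorem}

The proof of Theorem~\ref{acyclic} in~\cite{Reading} cuts the hyperplanes into shards, uses the shards to describe the irreducible elements and the subcritical pairs of the poset, restates order dimension in terms of those pairs, and ends with an induction that deletes hyperplanes.
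We keep Reading's embedding and replace all of these steps by Lemma~\ref{key}, whose proof is one paragraph long.
The closest earlier argument we know is due to Poliakova \cite[Section~2.2]{Higher}.
For the inclusion version of the higher Bruhat orders, she verifies a lexicographic embedding by choosing an element of least span in the difference of two inversion sets.
Lemma~\ref{key} also chooses an extreme element of such a difference, by a rule that works in every arrangement.

Theorem~\ref{dimensions} then requires a coloring of each root system.
For types A, B and D we use Reading's colorings.
For the six groups of types E, F and H, the proof in~\cite{Reading} relies on programs written by Stembridge, and no colorings are printed there.
We construct them.
The coloring of $E_8$ consists of images of just two sets under powers of a Coxeter element, that of $H_4$ comes from six spherical caps, and one small table handles both $E_7$ and $E_6$.
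The only results we quote are textbook facts about root systems.

Section~\ref{arr} fixes notation and proves Lemma~\ref{key}.
Section~\ref{dim po} proves the lower bounds and Theorem~\ref{acyclic}.
Section~\ref{coxeter} gives the colorings and completes the proof of Theorem~\ref{dimensions}, and Section~\ref{comments} discusses sharpness.

\section{Hyperplane arrangements}
\label{arr}

This section recalls the definitions of~\cite{Reading}, translates them into statements about a finite set of points, and proves the main lemma.

A \emph{central arrangement} $\A$ is a finite nonempty set of linear hyperplanes in $\reals^n$.
Its \emph{regions} are the closures of the components of $\reals^n\setminus\bigcup\A$.
Fix a region $B$, and let $S(R)$ be the set of hyperplanes that separate a region $R$ from $B$.
The \emph{poset of regions} $\Po(\A,B)$, introduced by Edelman~\cite{Edelman}, has $R\le R'$ when $S(R)\subseteq S(R')$.

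For distinct $H,K\in\A$, the \emph{rank-two subarrangement} $\A_{HK}$ consists of all members of $\A$ that contain $H\cap K$.
The region of $\A_{HK}$ containing $B$ has two bounding hyperplanes, which are called \emph{basic} in $\A_{HK}$.
The digraph $\D(\A,B)$ has vertex set $\A$, and has an arrow $H\to K$ when $H$ is basic in $\A_{HK}$.

Fix a point $b$ in the interior of $B$, and let $n_H$ be the normal vector to $H$ with $\ip{n_H}{b}=-1$.
For $x$ in the interior of a region $R$, the number $\ip{n_H}{x}$ is positive if $H\in S(R)$ and negative otherwise.
The points $n_H$ lie in an affine hyperplane that misses the origin, so $L\in\A_{HK}$ exactly when $n_L$ is on the line through $n_H$ and $n_K$.
The region of $\A_{HK}$ containing $B$ is defined by the inequalities $\ip{n_L}{z}\le0$ for $L\in\A_{HK}$, and by convexity the inequalities for the two outermost points $n_L$ imply the others.
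Thus \emph{the basic hyperplanes correspond to the two outermost points on the line}.

\begin{lemma}
\label{key}
If $R\not\le R'$, then there is an $H\in S(R)\setminus S(R')$ such that $H\to K$ for every $K\in S(R')\setminus S(R)$.
\end{lemma}
\begin{proof}
Take interior points $x$ of $R$ and $y$ of $R'$, and choose $H\in S(R)\setminus S(R')$ with $\ip{n_H}{x}$ as large as possible.
Let $K\in S(R')\setminus S(R)$.
Then
\[\ip{n_K}{x}<0<\ip{n_H}{x}\qquad\text{and}\qquad\ip{n_K}{y}>0>\ip{n_H}{y},\]
so $\ip{\cdot}{x}$ increases and $\ip{\cdot}{y}$ decreases along the ray from $n_K$ through $n_H$.
If $H$ were not basic in $\A_{HK}$, some $n_L$ would lie on this ray beyond $n_H$.
Then $L\in S(R)\setminus S(R')$ and $\ip{n_L}{x}>\ip{n_H}{x}$, contrary to the choice of $H$.
\end{proof}

\section{Order dimension of the poset of regions}
\label{dim po}

We now bound the dimension from both sides.
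By definition, a finite poset has dimension at most $d$ exactly when it carries $d$ order-preserving real functions such that, whenever $p\not\le q$, one of them is larger at $p$ than at $q$.
As in~\cite{Reading}, the lower bound comes from the standard example of Dushnik and Miller~\cite{Du-Mil}.

\begin{proposition}
\label{lower}
If $B$ has $r$ facets, then $\Po(\A,B)$ has dimension at least $r$.
\end{proposition}
\begin{proof}
Let $R_1,\ldots,R_r$ be the regions adjacent to $B$.
The sets $S(R_i)$ are distinct singletons and $S(-R_i)=\A\setminus S(R_i)$, so $R_i\le -R_j$ if and only if $i\ne j$.
Each $i$ therefore requires an order-preserving function $f$ with $f(R_i)>f(-R_i)$.
No $f$ serves two indices $i\ne j$, since that would give
$f(R_i)>f(-R_i)\ge f(R_j)>f(-R_j)\ge f(R_i)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{acyclic}]
Let $I$ be one of the $k$ sets.
Since $I$ contains no directed cycle, it can be listed as $H_1,\ldots,H_r$ so that $H_i\to H_j$ implies $i<j$.
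The function
\[\eta_I(R)=\sum_{i\,:\,H_i\in S(R)}2^{-i}\]
is order-preserving.
Suppose $R\not\le R'$.
Take $H$ from Lemma~\ref{key}, and choose a set $I$ containing it, say $H=H_i$.
Every $H_j\in S(R')\setminus S(R)$ has $j>i$, so
\[\eta_I(R)-\eta_I(R')\ \ge\ 2^{-i}-\sum_{j=i+1}^r2^{-j}\ >\ 0.\qedhere\]
\end{proof}

\section{Colorings of root systems}
\label{coxeter}

In this section $\A$ is the arrangement of hyperplanes orthogonal to the roots of a finite Coxeter group $W$; see~\cite{Humphreys} for background.
Since $W$ is transitive on regions, we may use any system of positive roots.
We take $B$ to be the region on which all positive roots are nonpositive.

The $m$ hyperplanes of a rank-two subarrangement are the mirrors of a dihedral group, so they are equally spaced, at angles $\pi/m$.
Call the positive roots of the two basic hyperplanes a \emph{basic pair}.
They make the angle $\pi-\pi/m$.
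Hence two positive roots do not form a basic pair if either
\begin{enumerate}
\item[(a)] their inner product is positive, or
\item[(b)] they are orthogonal and their span contains a third positive root.
\end{enumerate}
A set of roots is \emph{acute} if all of its pairs satisfy (a).
We need (b) only for $F_4$.

\begin{proposition}
\label{color}
If the positive roots are covered by $k$ sets, none of which contains a basic pair, then $\dim(W)\le k$.
In particular this holds if the $k$ sets are acute.
\end{proposition}

The acyclicity behind this proposition is due to Caspard, Le Conte de Poly-Barbut and Morvan~\cite{CLM}, and Reading gave a geometric proof in \cite[Theorem~28]{Lattice}.
We include an argument for completeness and claim no novelty for it.

\begin{proof}
Suppose $H\to K$, where the positive roots of $H$ and $K$ lie in the same set.
Then $H$ is basic in $\A_{HK}$ and $K$ is not.
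Project orthogonally onto the plane $(H\cap K)^\perp$.
The image of $b$ has some length $\rho>0$, and lies inside the sector of angle $\pi/m$ between the two basic lines, where $m=|\A_{HK}|$.
It makes an angle less than $\pi/m$ with each basic line, and greater than $\pi/m$ with every other line.
Thus
\[\operatorname{dist}(b,H)<\rho\sin(\pi/m)<\operatorname{dist}(b,K).\]
Arrows within a set increase the distance from $b$, so they form no cycle, and Theorem~\ref{acyclic} applies.
\end{proof}

Below, $e_i$ denotes a standard basis vector, and all signs $\pm$ are independent.

\subsection*{Type A}
The positive roots of $A_n$ are $e_i-e_j$ for $0\le j<i\le n$.
Grouping them by $i$ gives $n$ acute sets.

\subsection*{Types B and D}
The positive roots of $D_n$ are $e_i\pm e_j$ for $1\le j<i\le n$.
They are covered by the $n$ acute sets
\[\set{e_i-e_j:j<i}\cup\set{e_i+e_j:j>i},\qquad 1\le i\le n.\]
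For $B_n$, add the root $e_i$ to the $i$th set, which remains acute.

\subsection*{Type I}
List the $m$ positive roots of $I_2(m)$ in angular order.
Consecutive roots make the angle $\pi/m$, so the first $\lceil m/2\rceil$ form an acute set, and so do the rest.

\subsection*{Types $E_6$ and $E_7$}
Realize $E_7$ in the hyperplane of $\reals^8$ where the coordinates sum to zero.
Its $28+35$ positive roots are
\[\begin{array}{rcll}
ji&:=&e_j-e_i&(1\le i<j\le 8),\\[2pt]
ijk&:=&e_i+e_j+e_k+e_8-\frac12(e_1+\cdots+e_8)\quad&(1\le i<j<k\le7).
\end{array}\]
The inner product is $1$ in each of the following cases:
two pairs agree in exactly one position;
two triples share exactly two digits;
a pair $ji$ and a triple $T$ have $j\in T\cup\set{8}$ and $i\notin T$.
By these rules each of the following eleven rows is acute.
Every positive root occurs exactly once.
\[\begin{array}{r|l|l}
1&21,\ 31,\ 41,\ 51,\ 61,\ 71,\ 81&\\
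2&32,\ 42,\ 82&134,\ 345,\ 346,\ 347\\
3&43,\ 63&146,\ 246,\ 456,\ 467\\
4&53,\ 73,\ 83&157,\ 257,\ 457,\ 567\\
5&52,\ 54&135,\ 156,\ 356\\
6&62,\ 64,\ 65&136,\ 167,\ 367\\
7&84&126,\ 256,\ 267\\
8&86,\ 87&124,\ 125,\ 145,\ 245\\
9&&123,\ 234,\ 235,\ 236,\ 237\\ \hline
10&72,\ 74,\ 76&137,\ 357\\
11&75,\ 85&127,\ 147,\ 247
\end{array}\]
The roots orthogonal to $e_7+e_8$ form a system of type $E_6$.
None of them is in the last two rows, so nine acute sets cover the positive roots of $E_6$.

\subsection*{Type $E_8$}
In $\reals^9$, put $t_{ijk}=e_i+e_j+e_k-\frac13(e_1+\cdots+e_9)$ for distinct $i,j,k$.
Then $\ip{t_T}{t_U}=|T\cap U|-1$, and $t_T+t_U+t_V=0$ when $T,U,V$ partition $\set{1,\ldots,9}$.
The vectors
\[\alpha_i=e_{i+1}-e_i\quad(1\le i\le7),\qquad\alpha_8=t_{123}\]
are the simple roots of a system of type $E_8$.
Let $s_i$ be the reflection in $\alpha_i$, and let $c=s_1s_2\cdots s_8$.

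We list the positive roots using powers of $c$, a device that goes back to Steinberg~\cite{Steinberg}.
Two standard facts are needed.
First, $c^{15}=-1$, because the Coxeter number is $30$ and all exponents are odd \cite[Section~3.19]{Humphreys}.
Second, if $s_{i_1}\cdots s_{i_N}$ is a reduced word for the longest element, then the positive roots are the $N$ vectors $s_{i_1}\cdots s_{i_{l-1}}\alpha_{i_l}$ \cite[Sections~1.7--1.8]{Humphreys}.
Here the longest element is $-1$, of length $120$, so the word $(s_1\cdots s_8)^{15}$ is reduced.
The positive roots are therefore
\[c^k(e_j-e_1)\quad(2\le j\le8)\qquad\text{and}\qquad\gamma_k:=c^kt_{234},\qquad\text{for }0\le k\le14.\]
Since $c$ is an isometry, the seven roots $c^k(e_j-e_1)$ form an acute set for each $k$.
This gives fifteen sets, and it remains to cover the $\gamma_k$ with four more.

The map $c$ is $v\mapsto v-\ip{v}{t_{123}}t_{123}$ followed by the cycle $1\mapsto2\mapsto\cdots\mapsto8\mapsto1$ on subscripts.
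So $\gamma_0,\ldots,\gamma_9$ are
\[t_{234},\ \ e_5-e_2,\ \ t_{246},\ \ t_{357},\ \ t_{468},\ \ -t_{689},\ \ t_{568},\ \ -t_{589},\ \ t_{578},\ \ -t_{579}.\]
The set $\set{\gamma_0,\gamma_2,\gamma_7,\gamma_9}=\set{t_{234},t_{246},-t_{589},-t_{579}}$ is acute.
Its images under $1$, $c$, $c^4$ and $c^5$ have the index sets
\[\set{0,2,7,9},\qquad\set{1,3,8,10},\qquad\set{4,6,11,13},\qquad\set{5,7,12,14},\]
which cover $\set{0,\ldots,14}$.
Thus nineteen acute sets suffice.

\subsection*{Type F}
The positive roots of $F_4$ are those of $B_4$ and the eight vectors $\frac12(\pm1,\pm1,\pm1,1)$.
They are covered by the five sets
\[\begin{array}{c}
\set{e_4,\ e_4\pm e_1,\ e_4\pm e_2,\ e_4\pm e_3},\qquad\set{e_3,\ e_3\pm e_1,\ e_3\pm e_2},\\[4pt]
\set{e_1,\ e_2,\ e_2+e_1,\ \tfrac12(1,1,\pm1,1)},\qquad\set{e_2-e_1,\ \tfrac12(-1,1,\pm1,1)},\\[4pt]
\set{\tfrac12(\pm1,-1,\pm1,1)}.
\end{array}\]
The only pairs within a set that fail (a) are the pairs $\set{e_i+e_j,e_i-e_j}$, the pair $\set{e_1,e_2}$, and two pairs in the last set.
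These are orthogonal, and their spans contain $e_i$, $e_2+e_1$ and $e_4-e_2$ respectively, so they satisfy (b).

\subsection*{Type H}
Let $\tau=2\cos(\pi/5)$ and $\sigma=\tau-1=1/\tau$.
The roots of $H_4$ are obtained from $(2,0,0,0)$, $(1,1,1,1)$ and $(0,\tau,1,\sigma)$ by sign changes and even permutations of the coordinates.
Those with first coordinate zero form $H_3$; compare \cite[Section~2.13]{Humphreys}.
Call a root positive if its first nonzero coordinate is positive.

With the initial zero omitted, the fifteen positive roots of $H_3$ are
\[\begin{array}{l}
(0,2,0),\ (\tau,1,\pm\sigma),\ (\sigma,\tau,\pm1);\\
(0,0,2),\ (\tau,-1,\sigma),\ (\sigma,-\tau,1),\ (1,\pm\sigma,\tau);\\
(2,0,0),\ (\tau,-1,-\sigma),\ (\sigma,-\tau,-1),\ (1,\pm\sigma,-\tau).
\end{array}\]
Within a row, the inner products that have a negative term are $\tau^2+1-\sigma^2$, $\tau^2+\sigma^2-1$, $\tau+1-\sigma$ and $\tau+\sigma-1$.
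Since $0<\sigma<1<\tau$, the three rows are acute.

The next table lists the $59$ positive roots of $H_4$ other than $(0,2,0,0)$, in six groups.
\[\begin{array}{l|l}
u&\text{other members of the group}\\ \hline
(\sigma,1,\tau,0)&(\tau,\sigma,1,0),\ (1,\tau,\sigma,0),\ (1,1,1,\pm1),\ (0,\tau,1,\pm\sigma),\\
&(0,\sigma,\tau,\pm1),\ (1,0,\tau,\pm\sigma),\ (0,0,2,0)\\ \hline
(\sigma,1,-\tau,0)&(\tau,\sigma,-1,0),\ (1,\tau,-\sigma,0),\ (1,1,-1,\pm1),\\
&(0,\tau,-1,\pm\sigma),\ (0,\sigma,-\tau,\pm1)\\ \hline
(1,\sigma,0,\tau)&(1,-\sigma,0,\tau),\ (\tau,1,0,\sigma),\ (\sigma,\tau,0,1),\ (\tau,0,\pm\sigma,1),\\
&(\sigma,0,\pm1,\tau),\ (0,1,\pm\sigma,\tau),\ (0,0,0,2)\\ \hline
(1,\sigma,0,-\tau)&(1,-\sigma,0,-\tau),\ (\tau,1,0,-\sigma),\ (\sigma,\tau,0,-1),\\
&(\tau,0,\pm\sigma,-1),\ (\sigma,0,\pm1,-\tau),\ (0,1,\pm\sigma,-\tau)\\ \hline
(1,-\tau,\sigma,0)&(1,-\tau,-\sigma,0),\ (\tau,-\sigma,1,0),\ (\sigma,-1,\tau,0),\\
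&(1,-1,1,\pm1),\ (\tau,-1,0,\pm\sigma),\ (\sigma,-\tau,0,\pm1)\\ \hline
(\tau,-\sigma,-1,0)&(\sigma,-1,-\tau,0),\ (1,-1,-1,\pm1),\ (1,0,-\tau,\pm\sigma),\ (2,0,0,0)
\end{array}\]
The inner product of each root on the right with its $u$ is
\[2\tau=\tau+1+\sigma=\tau^2+\sigma=\tau^2+1-\sigma^2.\]
All roots have length $2$, so each group lies within the angle $\pi/5$ of its $u$.
Two members of a group thus make an angle of at most $2\pi/5$, and the group is acute.
Every root in the second group has positive second coordinate, so we may add $(0,2,0,0)$ to that group.
Hence six acute sets cover the positive roots of $H_4$.

\begin{proof}[Proof of Theorem~\ref{dimensions}]
The number of facets of $B$ is the rank of $W$, so Proposition~\ref{lower} gives the lower bounds.
Proposition~\ref{color}, applied to the coverings above, gives the upper bounds.
\end{proof}

\section{Comments and questions}
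\label{comments}

Nothing above depends on the computations mentioned in this section.

\subsection*{The number of colors}
According to the computations reported in~\cite{Reading}, the numbers $9$, $11$, $5$ and $6$ are the least values of $k$ for which Proposition~\ref{color} applies to $E_6$, $E_7$, $F_4$ and $H_4$.
For $E_8$ they place the least value between $16$ and $19$.
Can the positive roots of $E_8$ be covered by eighteen acute sets?

\subsection*{The exact dimensions}
Poliakova~\cite{Beyond} reports computer calculations giving $\dim(F_4)=4$, $\dim(H_4)=5$, $\dim(E_6)=8$ and $\dim(E_7)\ge10$; the embeddings are not included there.
The first three values are each one less than the upper bound of Theorem~\ref{dimensions}, and we do not recover them.
It would be interesting to have embeddings of these dimensions that can be verified by hand.

\end{document}
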